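\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\dlm}{\underline{m}}
\newcommand{\dll}{\underline{l}}
\newcommand{\dle}{\underline{e}}
\newcommand{\fie}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ot}{\otimes}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title[Freeness of Nichols algebras]
{A short proof of the freeness criterion for Nichols algebras of diagonal type}
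\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Heckenberger and
Zheng for a Nichols algebra of diagonal type to be free. It rests on a rank
computation with two roots of the full twist and on one double count of words.
The same argument gives the dimension of the kernel of the shuffle map in a
minimal degree, in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The Nichols algebra $\NA(V)$ of a braided vector space $V$, which goes back to
\cite{Nichols}, is the quotient of the tensor algebra $T(V)$ by the kernels of
the braided symmetrizers \cite{Schauenburg}. A basic question is whether there
are any relations at all. Let $V$ be of diagonal type over a field $\fie$,
with braiding matrix $\bq\in(\fie^\times)^{n\times n}$. Heckenberger and Zheng
\cite{HZ} answered the question by means of explicit polynomials $P_{\dlm}$,
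which are recalled in Definition~\ref{def:P}.

\begin{theo}[see Theorem~\ref{th:free}]\label{th:intro1}
Over any field, $\NA(V)=T(V)$ holds if and only if $P_{\dlm}(\bq)\ne0$ for every
$\dlm\in\ndN_0^n$ with $|\dlm|\ge2$.
\end{theo}

In characteristic $0$ they also counted the relations in a minimal degree. We
obtain this count without restriction on the field. Below, $S_{\dlm}$ is the
shuffle map in degree $\dlm$, and the remaining notation is that of
Section~\ref{se:basic}.

\begin{theo}[see Theorem~\ref{th:dim}]\label{th:intro2}
Let $|\dlm|\ge2$. Suppose that $P_{\dlm}(\bq)=0$, while $P_{\dll}(\bq)\ne0$
whenever $\dll<\dlm$ and $|\dll|\ge2$. Put $d'=N(\dlm)/\ord(Q_{\dlm}(\bq))$. Then
\[
\dim\ker S_{\dlm}=\sum_{k\mid d'}\sum_{i=1}^n\ell_{(\dlm-\dle_i)/k}
-\sum_{\substack{k\mid d'\\ k\ne0\text{ in }\fie}}\ell_{\dlm/k}.
\]
\end{theo}

The proofs in \cite{HZ} compute the determinant of the shuffle map over a
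polynomial ring and factor it. The count of relations needs in addition a
specialization to one variable and the Smith normal form. The combinatorial
input is an inequality for Lyndon words together with its equality cases. This
is the subject of a separate paper by Heckenberger and Sawada \cite{HS}, who
construct an injection between sets of words and then examine its image.

We replace both parts. The shuffle map is a sum $\sum_i\gamma^{-i}\delta^i$,
where $\gamma$ and $\delta$ are roots of the full twist. In a minimal degree
this identifies its kernel with the kernel of a surjection between two spaces
whose dimensions are evident (Proposition~\ref{pr:rank}). The inequality and its
equality cases come from counting one set of words in two ways
(Proposition~\ref{pr:count}). Apart from the description of $\NA(V)$ by
symmetrizers, we use only linear algebra and elementary facts on words.

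Several ingredients are known. Identity~\eqref{eq:DKKT} is
\cite[Lemma~3.2]{HZ}, a variant of \cite[Lemma~6.12]{DKKT}, and the decomposition
into cyclic orbits is that of \cite[Section~3]{HZ}. Fang \cite[Section~4]{Fang}
used the two roots of the full twist, and the sum of the powers of the second
one, to study defining ideals. Determinants of symmetrizers were investigated by
Flores de Chela and Green \cite{FCG}. Over $\mathbb{C}$, Fr{\o}nsdal
\cite[3.2.5]{Fronsdal} had already expressed the number of relations in a minimal
degree as a difference of orbit counts, using orbit sums and iterated
commutators; the multilinear case is in \cite{FG}. What we believe to be new is
the surjectivity argument in Proposition~\ref{pr:rank}, the proof of
Proposition~\ref{pr:count}, and Theorem~\ref{th:intro2} in positive
characteristic.

Section~\ref{se:basic} fixes notation and contains the count of words.
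Section~\ref{se:shuffle} treats the shuffle map. The two theorems are deduced in
Sections~\ref{se:free} and~\ref{se:dim}.

\section{Basic definitions and a count of words}\label{se:basic}

Let $\dle_1,\dots,\dle_n$ be the standard basis of $\ndZ^n$, and order
$\ndN_0^n$ componentwise. For $\dlm=(m_1,\dots,m_n)\in\ndN_0^n$ put
$|\dlm|=m_1+\dots+m_n$. The \textbf{shape} of $\dlm$ is the list of its non-zero
entries in non-decreasing order. We write $(k)_z=1+z+\dots+z^{k-1}$.

\begin{defi}\label{def:P}
Let $m=|\dlm|\ge2$. Let $N=N(\dlm)$ be the greatest common divisor of the
numbers $m_i(m_i-1)$ and $m_im_j$, $i\ne j$. Define the monomial
$Q=Q_{\dlm}\in\ndZ[p_{ij}\mid1\le i,j\le n]$ by
\[
Q^N=\prod_i p_{ii}^{m_i(m_i-1)}\prod_{i\ne j}p_{ij}^{m_im_j}.
\]
For shape $(m)$ put $P_{\dlm}=(m)_Q$. The following shapes are called
\textbf{exceptional}, and for them $P_{\dlm}$ is given by the table.
\[
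\begin{array}{l|c|l}
\text{shape}&N&P_{\dlm}\\ \hline
(1,b),\ b\ge2&b&1-Q\\
(2,b),\ b\ge2&2&1+(-1)^bQ\\
(3,3)&3&(3)_Q\\
(3,4)&6&(1-Q^2)(3)_Q\\
(3,6)&6&(1-Q)(3)_{Q^2}\\
(4,4)&4&(1+Q)(1+Q^2)
\end{array}
\]
For all other shapes put $P_{\dlm}=1-Q^N$.
\end{defi}

These are the polynomials of \cite[Definition~2.3]{HZ}, rewritten in terms of $Q$.
(In case~(5) there, $p_{ij}p_{ij}$ is a misprint for $p_{ij}p_{ji}$.) Note that
$P_{\dlm}$ always divides $1-Q^N$.

Let $\bX_{\dlm}$ be the set of words in which each letter $i\in\{1,\dots,n\}$ occurs
$m_i$ times. It has $M(\dlm)=|\dlm|!/(m_1!\cdots m_n!)$ elements. A non-empty word
is \textbf{primitive} if it is not a proper power. Each non-empty word is the
$k$-th power of a unique primitive word, for a unique $k$, and the number of its
rotations is its length divided by $k$. Let $\ell_{\dll}$ be the number of rotation
classes of primitive words in $\bX_{\dll}$, which is also the number of Lyndon words
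of degree $\dll$. We set $\ell_{\dll}=0$ if $\dll\notin\ndN_0^n$. Clearly, for
$0\ne\dll\in\ndN_0^n$,
\begin{equation}\label{eq:ell}
\ell_{\dll}\le M(\dll)/|\dll|,\quad\text{with equality if some $l_i$ is $1$.}
\end{equation}

Fix $\dlm$ with $m=|\dlm|\ge2$, and consider two permutations of $\bX_{\dlm}$:
\[
g(i_1i_2\cdots i_m)=i_2\cdots i_mi_1,\qquad
h(i_1i_2\cdots i_m)=i_1i_3\cdots i_mi_2.
\]
We say that a $g$-orbit of size $m/k$, or an $h$-orbit of size $(m-1)/k$, has
\textbf{exponent} $k$. The numbers of $g$-orbits and of $h$-orbits of exponent $k$ are
\[
u_k=\ell_{\dlm/k}\qquad\text{and}\qquad v_k=\sum_{i=1}^n\ell_{(\dlm-\dle_i)/k},
\]
respectively. Put $\Delta=v_1-\sum_{k\ge1}u_k$. The next statement is due to
Heckenberger and Sawada \cite{HS}.

\begin{prop}\label{pr:count}
Suppose that $\dlm$ has at least two non-zero entries. Then $\Delta=0$ if the
shape of $\dlm$ is exceptional, and $\Delta>0$ otherwise.
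\end{prop}

\begin{proof}
We may assume that $1\le m_1\le\dots\le m_n$. Put $a=m_1$ and $b=m-a$.

Let $a=1$. Each $g$-orbit contains exactly one word ending with $1$. So does each
$h$-orbit of words which do not begin with $1$, and these orbits have exponent $1$.
The remaining $h$-orbits contain no such word. Hence
$\Delta=\ell_{\dlm-\dle_1}$, which vanishes precisely if $n=2$ and $b\ge2$.

From now on let $a\ge2$. Counting $\bX_{\dlm}$ by orbits gives
$\sum_ku_k/k=M(\dlm)/m$ and $\sum_kv_k/k=M(\dlm)/(m-1)$. Therefore
\begin{equation}\label{eq:double}
\Delta=\frac{M(\dlm)}{m(m-1)}-\sum_{k\ge2}\frac{(k-1)u_k+v_k}{k}.
\end{equation}
To estimate the sum, put $\mu=M(m_2,\dots,m_n)$ and
\[
F(s,t)=\frac{(s+t-1)!}{s!\,t!}\quad(s,t\ge1),\qquad
G(s,t)=\frac{(s+t-2)!}{s!\,t!}\quad(s,t\ge2).
\]
Both functions are non-decreasing in each argument, and $F(1,t)=1$. The first
term in \eqref{eq:double} is $\mu G$, where $G=G(a,b)$. For $k\ge2$ let
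\[
\omega_k=\begin{cases}
1-1/k&\text{if }(a,b)\equiv(0,0)\pmod k,\\
1/k&\text{if }(a,b)\equiv(1,0)\text{ or }(0,1)\pmod k,\\
0&\text{otherwise.}
\end{cases}
\]
If $\omega_k\ne0$, then $k$ divides $a$ or $a-1$, and so $k\le a$. Put
\[
E=\sum_{k=2}^a\omega_kF(\fl{a/k},\fl{b/k}).
\]

The $k$-th summand in \eqref{eq:double} vanishes unless $\dlm$ is congruent modulo
$k$ to one of $0,\dle_1,\dots,\dle_n$. In that case it equals
$\omega_k\ell_{\fl{\dlm/k}}$, and \eqref{eq:ell} gives
\[
\ell_{\fl{\dlm/k}}\le
F(\fl{a/k},\fl{b/k})\,M(\fl{m_2/k},\dots,\fl{m_n/k}).
\]
The last factor is at most $\mu$, and it is smaller than $\mu$ if $n\ge3$.
Thus $\Delta>0$ if $E<G$, and also if $E=G$ and $n\ge3$. If $n=2$ and $a\le3$,
then \eqref{eq:ell} is an equality in each term, so $\Delta=G-E$.
It remains to compare $E$ with $G$.

(1) If $a=2$, then $E=\omega_2=\frac12=G$.

(2) If $a=3$, then $G=\frac{b+1}6$ and $E=\omega_2+\omega_3\le\frac76$. For
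$b=3,4,5,6$ we get $6E=4,5,0,7$. Hence $E=G$ for $b=3,4,6$, and $E<G$ otherwise.

(3) For $(a,b)=(4,4)$ we have $n=2$, and \eqref{eq:double} reads
$\Delta=\frac54-\frac12-\frac34=0$. For $(4,5)$ we have $E=1<\frac74=G$, and for
$(5,5)$ we have $E=\frac45<\frac{14}5=G$.

(4) Let $a\ge4$ and $b\ge6$. Put $s=\fl{a/2}$ and $t=\fl{b/2}$, so that $s\ge2$ and
$t\ge\max(s,3)$. If $\omega_k\ne0$, then $k\le s$ or $k\in\{a-1,a\}$. The last two
values contribute at most $\frac1{a-1}+1-\frac1a\le\frac{13}{12}$ to $E$. Since
$\omega_2\le\frac12$ and $\omega_k<1$ for all $k$, we obtain
\[
E\le\Big(s-\frac32\Big)F(s,t)+\frac{13}{12}.
\]
On the other hand, the formula $(2r)!/r!=2^r\cdot1\cdot3\cdots(2r-1)$ yields
\[
\frac{G}{F(s,t)}\ge\frac{G(2s,2t)}{F(s,t)}
=\frac12\prod_{j=1}^{s-1}\frac{2t+2j-1}{2j+1}
\ge\frac76\Big(\frac95\Big)^{s-2}\ge s-\frac9{10}.
\]
Here the factor with $j=1$ is at least $\frac73$ because $t\ge3$, and each other
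factor is at least $\frac{4j+1}{2j+1}\ge\frac95$ because $t>j$. The last
inequality holds for $s=2,3$, and then by induction. As $F(s,t)\ge F(2,3)=2$, we
conclude that $G-E\ge\frac65-\frac{13}{12}>0$.
\end{proof}

\section{The shuffle map and two roots of the full twist}\label{se:shuffle}

Let $V$ have basis $x_1,\dots,x_n$ and braiding
$c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where $\bq=(q_{ij})\in(\fie^\times)^{n\times n}$.
For a word $w=i_1\cdots i_m$ put $x_w=x_{i_1}\ot\cdots\ot x_{i_m}$, and let
$V_{\dlm}$ be the span of the $x_w$ with $w\in\bX_{\dlm}$. Let $\sigma_i$ act as $c$
on the tensor factors $i$ and $i+1$. The \textbf{shuffle map} on $V^{\ot m}$ is
\[
S_{1,m-1}=1+\sigma_1+\sigma_2\sigma_1+\dots+\sigma_{m-1}\cdots\sigma_1,
\]
and $S_{\dlm}$ denotes its restriction to $V_{\dlm}$, where $m=|\dlm|\ge1$.

In this section $\dlm$ is fixed, $m\ge2$, and all operators act on $V_{\dlm}$. Put
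\[
\gamma=\sigma_{m-1}\cdots\sigma_1,\qquad\delta=\gamma\sigma_1,\qquad
S=S_{\dlm},\qquad S'=S-\gamma.
\]
With respect to $V_{\dlm}=\bigoplus_{i:m_i>0}V_{\dlm-\dle_i}\ot x_i$ we have
\begin{equation}\label{eq:Sprime}
S'=\bigoplus_{i:m_i>0}S_{\dlm-\dle_i}\ot\id.
\end{equation}
For each positive divisor $k$ of $N$ put $z_k=Q(\bq)^{N/k}$.

\begin{lemm}\label{le:braid}
We have $\gamma^m=\delta^{m-1}=z_1\,\id$ and
\begin{gather}
S=\sum_{i=0}^{m-1}\gamma^{-i}\delta^i,\qquad
S'=\sum_{i=0}^{m-2}\gamma^{-i}\delta^i,\label{eq:sum}\\
(1-\gamma)S=S'(1-\delta).\label{eq:DKKT}
\end{gather}
\end{lemm}

\begin{proof}
The braid relations give $\gamma\sigma_i=\sigma_{i-1}\gamma$ for $2\le i<m$. Hence
$\gamma\sigma_i\cdots\sigma_1=\sigma_{i-1}\cdots\sigma_1\delta$ for $1\le i<m$, and by
induction $\sigma_i\cdots\sigma_1=\gamma^{-i}\delta^i$. This proves \eqref{eq:sum},
and for $i=m-1$ it says that $\gamma^m=\delta^{m-1}$. Subtracting
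$\gamma S=\gamma+S'\delta$ from $S=\gamma+S'$ gives \eqref{eq:DKKT}. Finally, $\gamma$
moves the first tensor factor past all the others. So $\gamma^m$ multiplies
$x_{i_1\cdots i_m}$ by $\prod_{s\ne t}q_{i_si_t}=z_1$.
\end{proof}

The following proposition is the main step. Put
\[
K=\ker(1-\delta),\qquad\Gamma=1+\gamma+\dots+\gamma^{m-1}.
\]

\begin{prop}\label{pr:rank}
Suppose that $S'$ is invertible. If $z_1\ne1$, then $S$ is invertible. If $z_1=1$,
then there is an exact sequence
\[
0\longrightarrow\ker S\longrightarrow K\overset{\Gamma}{\longrightarrow}
\im\Gamma\longrightarrow0.
\]
\end{prop}

\begin{proof}
By \eqref{eq:DKKT}, $\ker S\subseteq K$. If $z_1\ne1$, then $K=0$ because
$\delta^{m-1}=z_1\,\id$.

Let $z_1=1$, and put $D=1+\delta+\dots+\delta^{m-2}$. Then $\im D\subseteq K$ and
$\Gamma\gamma=\Gamma$. By \eqref{eq:sum}, $S$ agrees with
$\sum_{i=0}^{m-1}\gamma^{-i}=\Gamma$ on $K$, and $\Gamma S'=\Gamma D$. The first fact
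gives exactness at $K$. The second gives
$\im\Gamma=\im(\Gamma S')=\im(\Gamma D)\subseteq\Gamma(K)$.
\end{proof}

\begin{coro}\label{co:dim}
Suppose that $S'$ is invertible and $z_1=1$. Then, with $k$ running over the
positive divisors of $N$,
\begin{align}
\dim\ker S&=\sum_{k:\,z_k=1}v_k-\sum_{k:\,(k)_{z_k}\ne0}u_k\label{eq:dim1}\\
&=\Delta+\sum_{k\ge2:\,z_k=1}v_k+\sum_{k\ge2:\,(k)_{z_k}=0}u_k.\label{eq:dim2}
\end{align}
\end{coro}

\begin{proof}
Up to non-zero scalars, $\gamma$ and $\delta$ permute the $x_w$ as $g$ and $h$ permute
the words. Let $w$ lie in an $h$-orbit of size $l$ and exponent $k$. Then
$\delta^lx_w=\pi(\bq)x_w$ for a monomial $\pi$ in the $p_{ij}$ which does not depend
on $\fie$ or $\bq$. Lemma~\ref{le:braid}, applied to the braiding matrix $(p_{ij})$
over $\mathbb{Q}(p_{ij})$, shows that $\pi^k=Q^N$. Thus $k\mid N$ and
$\delta^lx_w=z_kx_w$. The span of the orbit has the basis
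$x_w,\delta x_w,\dots,\delta^{l-1}x_w$. It therefore contributes $1$ to $\dim K$ if
$z_k=1$, and $0$ otherwise.

In the same way, $k\mid N$ and $\gamma^lx_w=z_kx_w$ if $w$ lies in a $g$-orbit of size
$l$ and exponent $k$. Since $\Gamma\gamma=\Gamma$, the image under $\Gamma$ of the span
of this orbit is spanned by
\[
\Gamma x_w=(k)_{z_k}\,(x_w+\gamma x_w+\dots+\gamma^{l-1}x_w).
\]
So the orbit contributes $1$ to $\rk\Gamma$ if $(k)_{z_k}\ne0$, and $0$ otherwise.
Now \eqref{eq:dim1} follows from Proposition~\ref{pr:rank}, and \eqref{eq:dim2}
from the definition of $\Delta$.
\end{proof}

\section{The freeness criterion}\label{se:free}

The braided symmetrizers are given by $\mathfrak{S}_1=\id_V$ and
$\mathfrak{S}_m=S_{1,m-1}(\id_V\ot\mathfrak{S}_{m-1})$, and by \cite{Schauenburg}
\[
\NA(V)=T(V)\Big/\bigoplus_{m\ge2}\ker\mathfrak{S}_m.
\]
Hence $\NA(V)=T(V)$ if and only if every $S_{\dlm}$ is invertible.

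\begin{prop}\label{pr:step}
Let $|\dlm|\ge2$, and suppose that $S_{\dll}$ is invertible for all $\dll$ with
$0<\dll<\dlm$. Then $S_{\dlm}$ is invertible if and only if $P_{\dlm}(\bq)\ne0$.
\end{prop}

\begin{proof}
If $\dlm=m\dle_i$, then $S$ is the scalar $(m)_{q_{ii}}=P_{\dlm}(\bq)$. So let $\dlm$
have at least two non-zero entries. By \eqref{eq:Sprime}, $S'$ is invertible. If
$z_1\ne1$, then $S$ is invertible by Proposition~\ref{pr:rank}, and
$P_{\dlm}(\bq)\ne0$ since $P_{\dlm}$ divides $1-Q^N$.

Let $z_1=1$. If the shape of $\dlm$ is not exceptional, then $P_{\dlm}(\bq)=1-z_1=0$,
and $\ker S\ne0$ by \eqref{eq:dim2} and Proposition~\ref{pr:count}. If the shape is
exceptional, then $\Delta=0$. In this case \eqref{eq:dim2} shows that $\ker S\ne0$
precisely when the polynomial
\[
R=\prod_{k\ge2:\,v_k>0}(1-Q^{N/k})\prod_{k\ge2:\,u_k>0}(k)_{Q^{N/k}}
\]
vanishes at $\bq$. The relevant $k$ are read off from the common divisors of the
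entries of $\dlm-\dle_i$ and of $\dlm$:
\[
\begin{array}{l|c|c|l}
\text{shape}&k\ge2,\ v_k>0&k\ge2,\ u_k>0&R\\ \hline
(1,b)&b&-&1-Q\\
(2,b),\ b\text{ odd}&2&-&1-Q\\
(2,b),\ b\text{ even}&-&2&1+Q\\
(3,3)&-&3&(3)_Q\\
(3,4)&2,\,3&-&(1-Q^3)(1-Q^2)\\
(3,6)&2&3&(1-Q^3)(3)_{Q^2}\\
(4,4)&-&2,\,4&(1+Q^2)(4)_Q
\end{array}
\]
In the first four rows $R=P_{\dlm}$. In the last three, $R/P_{\dlm}$ equals $1-Q$,
$(3)_Q$ and $1+Q^2$, respectively, and in each case this quotient divides
$P_{\dlm}$. Thus $R$ and $P_{\dlm}$ have the same zeros over any field.
\end{proof}

\begin{theo}\label{th:free}
The equality $\NA(V)=T(V)$ holds if and only if $P_{\dlm}(\bq)\ne0$ for every
$\dlm\in\ndN_0^n$ with $|\dlm|\ge2$.
\end{theo}

\begin{proof}
If all $S_{\dlm}$ are invertible, then no $P_{\dlm}(\bq)$ vanishes by
Proposition~\ref{pr:step}. The converse follows from the same proposition by
induction on $|\dlm|$, starting from $S_{\dle_i}=\id$.
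\end{proof}

\section{The kernel of the shuffle map in a minimal degree}\label{se:dim}

The field $\fie$ is still arbitrary.

\begin{theo}\label{th:dim}
Let $|\dlm|\ge2$. Suppose that $P_{\dlm}(\bq)=0$, while $P_{\dll}(\bq)\ne0$ whenever
$\dll<\dlm$ and $|\dll|\ge2$. Then $d=\ord(Q_{\dlm}(\bq))$ divides $N$, and with
$d'=N/d$ we have
\[
\dim\ker S_{\dlm}=\sum_{k\mid d'}v_k-\sum_{\substack{k\mid d'\\k\ne0\text{ in }\fie}}u_k.
\]
\end{theo}

\begin{proof}
By Proposition~\ref{pr:step} and induction, $S_{\dll}$ is invertible for
$0<\dll<\dlm$, and hence so is $S'$. Since $P_{\dlm}$ divides $1-Q^N$, we have $z_1=1$
and $d\mid N$. Let $k\mid N$. Then $z_k=1$ if and only if $k\mid d'$. Moreover
$z_k^k=1$, so $(k)_{z_k}\ne0$ if and only if $z_k=1$ and $k\ne0$ in $\fie$. Now apply
\eqref{eq:dim1}.
\end{proof}

\begin{rema}
In characteristic $0$ the two sums are the numbers $n_1(\bq)$ and $n_2(\bq)$ of
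\cite{HZ}, so we recover \cite[Theorem~1.2]{HZ}. Under the hypotheses of the theorem,
$\id_V\ot\mathfrak{S}_{m-1}$ is invertible on $V_{\dlm}$. The formula therefore also
gives the dimension of the space of relations of $\NA(V)$ in degree $\dlm$.
\end{rema}

\begin{exam}
The condition $k\ne0$ in $\fie$ cannot be dropped. Let $\fie$ have characteristic $2$,
and let $q\in\fie^\times$ have infinite order. Take $n=2$, $q_{11}=q_{12}q_{21}=q$,
$q_{22}=q^{-3}$ and $\dlm=(2,2)$. In the smaller degrees $P_{\dll}(\bq)$ takes the
non-zero values $1+q$, $1+q^{-3}$ and $1+q^{\pm2}$. We have $Q(\bq)=1$, so
$P_{\dlm}(\bq)=0$ and $d'=2$. Since $v_1=2$, $v_2=0$ and $u_1=u_2=1$, the kernel of
$S_{\dlm}$ has dimension $1$, whereas $n_1(\bq)-n_2(\bq)=0$.
\end{exam}

\end{document}
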